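\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\Glimm}{\mathrm{Glimm}}
\newcommand{\hull}{\mathrm{hull}}
\newcommand{\ot}{\otimes_{\alpha}}

\title{A short determination of the Glimm ideals of a minimal tensor product of C$^{\ast}$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of McConnell's theorem that, for arbitrary C$^{\ast}$-algebras $A$ and $B$, the map $(G,H)\mapsto G\ot B+A\ot H$ is an open bijection of $\Glimm(A)\times\Glimm(B)$ onto $\Glimm(A\ot B)$, and a homeomorphism when its domain is regarded as the complete regularisation of $\Prim(A)\times\Prim(B)$. The argument takes place in the primitive ideal spaces. It rests on the classical fact that $\Prim(A)\times\Prim(B)$ maps continuously onto a dense subset of $\Prim(A\ot B)$, and it identifies the ideals, the completely regular topology and the quotient topology at the same time. We also recover McConnell's conditions for the map to be continuous in the product topology, and his results on the centre of the multiplier algebra of $A\ot B$.
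\end{abstract}

This note concerns the way in which the Glimm ideals of the minimal tensor product $A\ot B$ are built from those of the C$^{\ast}$-algebras $A$ and $B$. The space $\Glimm(A)$ is obtained from the primitive ideal space $\Prim(A)$ by identifying points that no continuous function distinguishes, and its points correspond to ideals of $A$. It owes its importance to the work of Dauns and Hofmann~\cite{dh}, in which the quotients by these ideals appear as the fibres of a bundle representing $A$.

For ideals $I$ of $A$ and $J$ of $B$ there are two associated ideals of $A\ot B$,
\[
\Phi(I,J)=\ker(q_I\otimes q_J),\qquad \Delta(I,J)=I\ot B+A\ot J,
\]
where $q_I$ and $q_J$ are the quotient maps. Assuming that $\Phi=\Delta$, which is Tomiyama's property~(F), Kaniuth~\cite[Theorem 2.3]{kaniuth} showed that $\Delta$ is an open bijection of $\Glimm(A)\times\Glimm(B)$ onto $\Glimm(A\ot B)$ for the quotient topologies. McConnell~\cite[Theorems 2.2, 4.8 and 4.11]{mcc} removed this assumption, and proved that $\Delta$ identifies $\Glimm(A\ot B)$ topologically with the complete regularisation of $\Prim(A)\times\Prim(B)$. This is the theorem that we reprove.

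The proof in~\cite{mcc} has two stages. The topological stage quotes a theorem of Lazar~\cite[Theorem 2]{lazar_ext} on extending continuous maps from $\Prim(A)\times\Prim(B)$ to $\Prim(A\ot B)$. That theorem generalises a result of L.G.~Brown on scalar functions (see~\cite[\S1]{lazar_ext}), and is proved by means of prime ideal spaces and Kirchberg's product theorem for point-complete envelopes. The second stage identifies the ideals, using Kaniuth's model of the Glimm space in terms of factor representations. It needs the restrictions $M^A$ and $M^B$ of a factorial ideal $M$ (defined in \S2) to be factorial, as well as slice maps and the inclusion $M\subseteq\Phi(M^A,M^B)$ from~\cite[Lemma 2.13]{bk}. Both stages leave the primitive ideal spaces because $M^A$ and $M^B$ were not known to be primitive when $M$ is.

None of these tools is needed below, since we use nothing about $M^A$ and $M^B$ except that they are proper ideals. To a primitive ideal $M$ we attach the rectangle $\hull(M^A)\times\hull(M^B)$. A density argument shows that every continuous function is constant on this rectangle, and the value taken there defines the extension at $M$. The Glimm ideals can then be read off from this formula, so that no second stage is required. The formula itself is implicit in~\cite[Lemma 1 and Theorem 2]{lazar_ext}. Two elementary computations are also adapted from Lazar: that of the open sets in Lemma~\ref{l:sharp}, from the proof of~\cite[Theorem 6]{lazar_id}, and that of the hull of $\Delta(I,J)$, from~\cite[Lemma 4]{lazar_ext} (compare~\cite[Lemma 4.6]{mcc}). Our contribution is to see that density replaces primeness, and that these computations then give the whole theorem.

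In \S1 we describe the complete regularisation of $\Prim(A)\times\Prim(B)$, and obtain by a direct compactness argument the conditions of~\cite{mcc} under which it carries the product topology. The main result is Theorem~\ref{t:main} in \S2, whose proof uses only Lemma~\ref{l:rect} from \S1. It gives slightly more than is stated in~\cite{mcc}, namely an exact description of the quotient topology on $\Glimm(A\ot B)$ for all $A$ and $B$. In \S3 we deduce the results on central multipliers.

Throughout, $A$ and $B$ are nonzero C$^{\ast}$-algebras, $X=\Prim(A)$ and $Y=\Prim(B)$. Ideals are closed and two-sided. We write $\hull(I)$ for the set of primitive ideals containing $I$. The hulls are the closed sets of the primitive ideal space, and every ideal is the intersection of its hull. Compact spaces need not be Hausdorff, and $C^b(T)$ denotes the algebra of bounded continuous complex functions on a space $T$.

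\section{The complete regularisation of $\Prim(A)\times\Prim(B)$}

For points $s,t$ of a topological space $T$, write $s\approx t$ if $f(s)=f(t)$ for every $f\in C^b(T)$. Each such $f$ induces a function $f^{\rho}$ on the set $T/{\approx}$ of equivalence classes, and these functions separate its points. We consider two topologies on this set: the weak topology $\tau_{cr}$ defined by the functions $f^{\rho}$, and the quotient topology $\tau_q$. With $\tau_{cr}$, which is understood unless we say otherwise, $T/{\approx}$ is a completely regular Hausdorff space called the \emph{complete regularisation} of $T$. Its bounded continuous functions are exactly the $f^{\rho}$.

An equivalence class in $\Prim(A)$ is closed, so it is the hull of the intersection of its members. The ideals arising as such intersections are the \emph{Glimm ideals}, and we identify $\Prim(A)/{\approx}$ with the set $\Glimm(A)$ of these ideals. The quotient maps for $A$, $B$ and $A\ot B$ are denoted by $\rho_A$, $\rho_B$ and $\rho_{\alpha}$. We put
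\[
\Gamma=\Glimm(A)\times\Glimm(B),\qquad \rho=\rho_A\times\rho_B:X\times Y\to\Gamma .
\]
The following observation is a case of~\cite[Lemma 1.1]{mcc}.

\begin{lemma}\label{l:rect}
The $\approx$-classes of $X\times Y$ are the fibres of $\rho$, that is, the rectangles $\hull(G)\times\hull(H)$ with $(G,H)\in\Gamma$.
\end{lemma}

\begin{proof}
If $P\approx P'$ and $Q\approx Q'$, then $f(P,Q)=f(P',Q)=f(P',Q')$ for all $f\in C^b(X\times Y)$. Two different rectangles are separated by a function of one variable.
\end{proof}

Thus $\Gamma=(X\times Y)/{\approx}$, and from now on $\tau_{cr}$ and $\tau_q$ on $\Gamma$ refer to this identification. We write $\tau_p$ for the product of the topologies $\tau_{cr}$ of the two factors. It is the weak topology defined by the functions of one variable, so it is weaker than $\tau_{cr}$.

The rest of this section gives conditions for $\tau_p=\tau_{cr}$, and is needed only for Corollary~\ref{c:product}(ii). These conditions were obtained in~\cite[Proposition 1.9]{mcc} from Ishii's theory of w-compact spaces.

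\begin{lemma}\label{l:tube}
Suppose that every point of $\Glimm(A)$ has a neighbourhood of the form $\rho_A(K)$ with $K\subseteq X$ compact. Then $\tau_p=\tau_{cr}$ on $\Gamma$.
\end{lemma}

\begin{proof}
Let $f\in C^b(X\times Y)$ and $(P_0,Q_0)\in X\times Y$. We must show that $f^{\rho}$ is $\tau_p$-continuous at $\rho(P_0,Q_0)$. Choose a compact set $K$ such that $\rho_A(K)$ is a neighbourhood of $\rho_A(P_0)$, and put
\[
u(P)=|f(P,Q_0)-f(P_0,Q_0)|,\qquad v(Q)=\sup_{P\in K}|f(P,Q)-f(P,Q_0)|.
\]
For $Q_1\in Y$ and $\varepsilon>0$, the open set $\{(P,Q):|f(P,Q)-f(P,Q_1)|<\varepsilon\}$ contains $K\times\{Q_1\}$. By compactness it contains $K\times V$ for some neighbourhood $V$ of $Q_1$, and then $|v-v(Q_1)|\leq\varepsilon$ on $V$. Hence $v\in C^b(Y)$, and clearly $u\in C^b(X)$. On $\rho_A(K)\times\Glimm(B)$ we have
\[
|f^{\rho}(G,H)-f(P_0,Q_0)|\leq u^{\rho}(G)+v^{\rho}(H).
\]
The right-hand side is $\tau_p$-continuous and vanishes at $\rho(P_0,Q_0)$, as required.
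\end{proof}

\begin{proposition}\label{p:conditions}
Each of the following conditions implies that $\tau_p=\tau_{cr}$ on $\Gamma$ for every $B$:
\begin{enumerate}
\item[(i)] $\Prim(A)$ is compact;
\item[(ii)] $\rho_A$ is open;
\item[(iii)] $A$ is $\sigma$-unital and $\Glimm(A)$ is locally compact.
\end{enumerate}
\end{proposition}

\begin{proof}
We check the hypothesis of Lemma~\ref{l:tube}. In case (i) take $K=X$. In case (ii) use the fact that every point of $X$ has a compact neighbourhood~\cite[3.3.8]{dix}.

For (iii) we include a proof of the relevant result of Lazar~\cite[Theorem 2.1]{lazar_cpt}. Let $a\in A$ be strictly positive and put $K_n=\{P\in X:\|a+P\|\geq 1/n\}$. These sets increase and are compact~\cite[3.3.7]{dix}. Their interiors cover $X$, since $P\mapsto\|a+P\|$ is strictly positive and lower semicontinuous~\cite[3.3.2]{dix}. It suffices to show that any compact $L\subseteq\Glimm(A)$ lies in some $\rho_A(K_n)$.

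If not, choose $G_n\in L\setminus\rho_A(K_n)$ for each $n$. The set $\rho_A(K_n)$ is compact, hence closed, so there is a continuous $f_n\geq0$ on $\Glimm(A)$ that vanishes on it and has $f_n(G_n)=n$. The sum $\sum_n f_n\circ\rho_A$ is locally finite, so $g=(1+\sum_n f_n\circ\rho_A)^{-1}$ belongs to $C^b(X)$. Then $g^{\rho}$ is continuous and strictly positive, but has infimum $0$ on the compact set $L$, which is impossible.
\end{proof}

\section{The Glimm ideals of the minimal tensor product}

In this section we prove the main theorem. We start from the following classical properties of $\Phi$, due to Wulfsohn~\cite[Lemme 16]{wulf}, and supply a proof for completeness.

\begin{proposition}\label{p:phi}
\begin{enumerate}
\item[(i)] For $(P,Q)\in X\times Y$ the ideal $\Phi(P,Q)$ is primitive, and it contains $a\otimes b$ if and only if $a\in P$ or $b\in Q$.
\item[(ii)] The map $\Phi:X\times Y\to\Prim(A\ot B)$ is continuous and has dense range.
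\end{enumerate}
\end{proposition}

\begin{proof}
Recall that a tensor product of faithful representations is faithful on the minimal tensor product, and that a tensor product of irreducible representations is irreducible~\cite[\S IV.4]{tak}. Let $\pi_P$ and $\sigma_Q$ be any irreducible representations with kernels $P$ and $Q$. The first fact, applied to $A/P$ and $B/Q$, gives $\Phi(P,Q)=\ker(\pi_P\otimes\sigma_Q)$, and (i) follows. Applied to $\bigoplus_P\pi_P$ and $\bigoplus_Q\sigma_Q$, it gives $\bigcap_{P,Q}\Phi(P,Q)=\{0\}$, which says that the range is dense.

For any C$^{\ast}$-algebra, the map $\kappa$ sending a pure state to the kernel of its GNS representation is a continuous open surjection from the pure states, with the weak$^{\ast}$ topology, onto the primitive ideal space~\cite[3.4.11]{dix}. If $\varphi$ and $\omega$ are pure states of $A$ and $B$, then $\varphi\otimes\omega$ is a vector state of the tensor product of their GNS representations. It is therefore pure, and $\Phi(\kappa(\varphi),\kappa(\omega))=\kappa(\varphi\otimes\omega)$. Now $(\varphi,\omega)\mapsto(\varphi\otimes\omega)(c)$ is continuous when $c$ is a finite sum of elementary tensors, and hence for all $c$ by uniform approximation. So $\Phi\circ(\kappa\times\kappa)$ is continuous. Since $\kappa\times\kappa$ is an open surjection, $\Phi$ is continuous.
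\end{proof}

For a proper ideal $M$ of $A\ot B$, let
\[
M^A=\{a\in A:a\otimes B\subseteq M\},\qquad M^B=\{b\in B:A\otimes b\subseteq M\}.
\]
These are ideals, and they are proper because the elementary tensors span a dense subspace. For ideals $I$ of $A$ and $J$ of $B$, the definition gives
\begin{equation}\label{e:adjoint}
I\subseteq M^A\iff I\ot B\subseteq M,\qquad J\subseteq M^B\iff A\ot J\subseteq M,
\end{equation}
and for $(P,Q)\in X\times Y$, Proposition~\ref{p:phi}(i) gives
\begin{equation}\label{e:retract}
\Phi(P,Q)^A=P,\qquad \Phi(P,Q)^B=Q.
\end{equation}
To each $M\in\Prim(A\ot B)$ we attach the nonempty rectangle
\[
S(M)=\hull(M^A)\times\hull(M^B)\subseteq X\times Y,
\]
and for $W\subseteq X\times Y$ we put $W^{\sharp}=\{M\in\Prim(A\ot B):S(M)\cap W\neq\emptyset\}$.

\begin{lemma}\label{l:sharp}
If $W\subseteq X\times Y$ is open, then $W^{\sharp}$ is open and $\Phi^{-1}(W^{\sharp})=W$.
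\end{lemma}

\begin{proof}
Since $W\mapsto W^{\sharp}$ preserves unions, we may suppose that $W=\{(P,Q):I\not\subseteq P,\ J\not\subseteq Q\}$ for some ideals $I$ and $J$. Then $S(M)$ meets $W$ exactly when $I\not\subseteq M^A$ and $J\not\subseteq M^B$. By~(\ref{e:adjoint}) this says that $M$ contains neither $I\ot B$ nor $A\ot J$, which is an open condition. By~(\ref{e:retract}), for $M=\Phi(P,Q)$ it says that $(P,Q)\in W$.
\end{proof}

\begin{proposition}\label{p:extend}
Every $f\in C^b(X\times Y)$ takes a single value $\tilde f(M)$ on each rectangle $S(M)$. The map $f\mapsto\tilde f$ is a bijection of $C^b(X\times Y)$ onto $C^b(\Prim(A\ot B))$, with inverse $g\mapsto g\circ\Phi$.
\end{proposition}

\begin{proof}
If $f$ took two values on $S(M)$, then $S(M)$ would meet two disjoint open sets $W_1$ and $W_2$. By Lemma~\ref{l:sharp}, $W_1^{\sharp}\cap W_2^{\sharp}$ would be an open neighbourhood of $M$ missing the range of $\Phi$, contrary to density. Thus $\tilde f$ is well defined. It is bounded, and it is continuous because $\tilde f^{-1}(D)=(f^{-1}(D))^{\sharp}$ for every $D\subseteq\mathbb{C}$.

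By~(\ref{e:retract}) we have $(P,Q)\in S(\Phi(P,Q))$, so $\tilde f\circ\Phi=f$. Finally, let $g\in C^b(\Prim(A\ot B))$ and put $f=g\circ\Phi\in C^b(X\times Y)$. The continuous functions $g$ and $\tilde f$ agree on the dense range of $\Phi$, so they are equal.
\end{proof}

\begin{theorem}\label{t:main}
Let $A$ and $B$ be C$^{\ast}$-algebras.
\begin{enumerate}
\item[(i)] The map $\Delta:(G,H)\mapsto G\ot B+A\ot H$ is a bijection of $\Gamma=\Glimm(A)\times\Glimm(B)$ onto $\Glimm(A\ot B)$. It satisfies $\Delta\circ(\rho_A\times\rho_B)=\rho_{\alpha}\circ\Phi$, and its inverse is $N\mapsto(N^A,N^B)$.
\item[(ii)] This bijection is a homeomorphism when $\Gamma$ and $\Glimm(A\ot B)$ both carry $\tau_{cr}$, and also when both carry $\tau_q$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition~\ref{p:extend} and Lemma~\ref{l:rect}, $\rho$ takes a single value $\theta(M)\in\Gamma$ on $S(M)$. The resulting map $\theta:\Prim(A\ot B)\to\Gamma$ satisfies
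\begin{equation}\label{e:theta}
\theta\circ\Phi=\rho,\qquad \tilde f=f^{\rho}\circ\theta\quad(f\in C^b(X\times Y)).
\end{equation}
In particular $\theta$ is surjective. The functions $\tilde f$ exhaust $C^b(\Prim(A\ot B))$ and the functions $f^{\rho}$ separate the points of $\Gamma$, so the fibres of $\theta$ are precisely the $\approx$-classes of $\Prim(A\ot B)$. These fibres are given by~(\ref{e:adjoint}):
\begin{align*}
\theta(M)=(G,H)&\iff S(M)\subseteq\hull(G)\times\hull(H)\\
&\iff G\subseteq M^A\text{ and }H\subseteq M^B\\
&\iff \Delta(G,H)\subseteq M .
\end{align*}
So the class lying over $(G,H)$ is $\hull(\Delta(G,H))$, and its Glimm ideal is $\Delta(G,H)$. Hence $\Delta$ is a bijection of $\Gamma$ onto $\Glimm(A\ot B)$ with $\Delta\circ\theta=\rho_{\alpha}$. Composing with $\Phi$ gives $\Delta\circ\rho=\rho_{\alpha}\circ\Phi$.

If $N=\Delta(G,H)$ and $(P,Q)\in\hull(G)\times\hull(H)$, then $G\subseteq N^A\subseteq\Phi(P,Q)^A=P$. Intersecting over $P$ gives $N^A=G$, and in the same way $N^B=H$.

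(ii) From~(\ref{e:theta}) and $\Delta\circ\theta=\rho_{\alpha}$ we get $(\tilde f)^{\rho}\circ\Delta=f^{\rho}$. Thus $\Delta$ matches the two families of functions that define $\tau_{cr}$, and is a homeomorphism for these topologies. For $\tau_q$, let $E\subseteq\Gamma$ and $W=\rho^{-1}(E)$. Then
\[
\rho_{\alpha}^{-1}(\Delta(E))=\theta^{-1}(E)=W^{\sharp},\qquad \Phi^{-1}(\theta^{-1}(E))=W .
\]
By Lemma~\ref{l:sharp} and the continuity of $\Phi$, the set $\rho_{\alpha}^{-1}(\Delta(E))$ is open if and only if $W$ is open. That is, $\Delta(E)$ is $\tau_q$-open if and only if $E$ is.
\end{proof}

The statements about product topologies in~\cite[Theorem 2.2, Corollary 2.3 and Theorem 4.11]{mcc} follow at once.

\begin{corollary}\label{c:product}
Let $\tau$ be either $\tau_{cr}$ or $\tau_q$, and consider
\[
\Delta:(\Glimm(A),\tau)\times(\Glimm(B),\tau)\to(\Glimm(A\ot B),\tau).
\]
\begin{enumerate}
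\item[(i)] This map is always an open bijection.
\item[(ii)] For $\tau=\tau_{cr}$, it is a homeomorphism if $A$ or $B$ satisfies one of the conditions of Proposition~\ref{p:conditions}.
\item[(iii)] For $\tau=\tau_q$, it is a homeomorphism if $\rho_A$ and $\rho_B$ are $\tau_q$-open.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}, we need only compare the product topology with the topology $\tau$ of $\Gamma$. The map $\rho$ is continuous for the product of the quotient topologies, so that product is weaker than $\tau_q$. Since also $\tau_p$ is weaker than $\tau_{cr}$, (i) holds. Part (ii) is Proposition~\ref{p:conditions}, with $A$ and $B$ interchanged if necessary. In (iii), $\rho$ is a continuous open surjection onto the product space, and hence a quotient map.
\end{proof}

\section{The centre of the multiplier algebra of $A\ot B$}

We finish by deriving~\cite[Theorems 3.3 and 3.6]{mcc} from Proposition~\ref{p:extend}, using the same two classical theorems as are used there. Write $ZM(A)$ for the centre of the multiplier algebra of $A$. The Dauns--Hofmann theorem~\cite{dh} gives a $\ast$-isomorphism $z\mapsto\hat z$ of $ZM(A)$ onto $C^b(\Prim(A))$ such that $za-\hat z(P)a\in P$ for all $a\in A$ and $P\in\Prim(A)$. Glicksberg's theorem~\cite[Theorem 1]{glick} says that, for infinite completely regular Hausdorff spaces $T_1$ and $T_2$, every function in $C^b(T_1\times T_2)$ extends continuously to $\beta T_1\times\beta T_2$ if and only if $T_1\times T_2$ is pseudocompact, meaning that all continuous functions on it are bounded. As usual, $ZM(A)\otimes ZM(B)$ is regarded as a subalgebra of $ZM(A\ot B)$, with $(z_1\otimes z_2)(a\otimes b)=z_1a\otimes z_2b$.

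\begin{corollary}\label{c:centre}
The map $z\mapsto(\hat z\circ\Phi)^{\rho}$ is a $\ast$-isomorphism of $ZM(A\ot B)$ onto $C^b(\Gamma,\tau_{cr})$. Moreover, $ZM(A)\otimes ZM(B)=ZM(A\ot B)$ if and only if
\begin{enumerate}
\item[(i)] one of $\Glimm(A)$ and $\Glimm(B)$ is finite, or
\item[(ii)] $\tau_p=\tau_{cr}$ on $\Gamma$, and $\Gamma$ is pseudocompact.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion combines Proposition~\ref{p:extend} with the Dauns--Hofmann theorem. Modulo $\Phi(P,Q)$, the multiplier $z_1\otimes z_2$ acts as the scalar $\hat z_1(P)\hat z_2(Q)$. So $ZM(A)\otimes ZM(B)$ corresponds to the closed span $\mathcal{D}$ of the functions $(G,H)\mapsto u(G)v(H)$, with $u\in C^b(\Glimm(A))$ and $v\in C^b(\Glimm(B))$. By the Stone--Weierstrass theorem, $\mathcal{D}$ consists of the restrictions to $\Gamma$ of the continuous functions on $\beta\Glimm(A)\times\beta\Glimm(B)$. We have
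\[
\mathcal{D}\subseteq C^b(\Gamma,\tau_p)\subseteq C^b(\Gamma,\tau_{cr}).
\]
If one Glimm space is finite, then it is discrete, and every function in $C^b(\Gamma,\tau_{cr})$ is a finite sum of such products. If both are infinite, Glicksberg's theorem shows that the first inclusion is an equality exactly when $(\Gamma,\tau_p)$ is pseudocompact. The second is an equality exactly when $\tau_p=\tau_{cr}$.
\end{proof}

\end{document}
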